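\documentclass[a4paper,fleqn,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the unfolding theorem\\ for the $1$:$1$ resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
\noindent
The normal form of a Hamiltonian system in $1{:}1$~resonance has a circle symmetry, and the orbits of the reduced system lie in the fibres of a mapping from $\R^3$ to~$\R^2$. Han{\ss}mann and Hoveijn showed that this mapping has a universal unfolding with five parameters, two of which are moduli. We give a short proof by restricting to the critical set, which consists of the three co-ordinate axes. There a single $6\times 6$ linear system removes all terms of degree four and higher, and the five unfolding terms can be read off from what is left. The argument applies directly to smooth germs. It also shows that at most six small values of the pair of moduli give the same equivalence class.
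\end{abstract}

\section{Introduction}\label{sec:intro}

Near an elliptic equilibrium a Hamiltonian system with two degrees of freedom is approximated by its truncated normal form, which has a second integral. The two integrals form a mapping to the plane whose fibres are invariant under the flow. When the frequencies are in resonance, one asks how many parameters are needed to describe all small perturbations of this mapping, and which terms they multiply. A universal unfolding answers both questions.

\subsection{Resonant equilibria}\label{sec:resonant}

Duistermaat~\cite{duistermaat} found such unfoldings for the resonances other than $1{:}{\pm}1$, and van der Meer~\cite{meer} treated the non-semisimple $1{:}{-}1$~resonance. The $1{:}1$~resonance was studied in~\cite{kummer,cr,cotter}; for systems with an additional discrete symmetry see~\cite{mp,mmp}. The unfolding theorem considered here is due to Han{\ss}mann and Hoveijn~\cite[Theorems 1.1 and~4.13]{hh}, and theirs is the only complete proof we know of.

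That proof determines generators of a restricted tangent space, filters formal power series by degree and compares leading terms. High odd degrees, high even degrees and each of the degrees $1$, $2$, $3$ and~$5$ are separate cases. In degree five the leading terms of the generators do not suffice, and a further tangent vector has to be found from an ansatz with eight unknown coefficients. The proof below needs neither these generators, nor the distinction of cases, nor the ansatz.

We keep two ingredients of~\cite{hh}: infinitesimal rotations remove the mixed monomials, and the non-degeneracy condition enters through a Vandermonde determinant. The general idea of studying left-right-equivalence on the critical set and its image is well known, see~\cite{gpw,dm}, although no result of those papers is used. What we add is a way of carrying this out for the $1{:}1$~resonance in which almost no computation is left.

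After an informal statement in section~\ref{sec:informal}, we describe the reduced mapping in section~\ref{sec:reduced} and formulate the theorem in section~\ref{sec:unfolding}. The whole proof is in section~\ref{sec:proof}. Section~\ref{sec:discussion} compares it with the original one and comments on the scope of the theorem.

\subsection{Informal statement of the main theorem}\label{sec:informal}

A Hamiltonian in $1{:}1$~resonant normal form is a function of the invariants
\begin{align*}
 I_1 &= \tfrac12(q_1^2+p_1^2+q_2^2+p_2^2), & I_3 &= q_1q_2+p_1p_2,\\
 I_2 &= \tfrac12(q_1^2+p_1^2-q_2^2-p_2^2), & I_4 &= q_1p_2-q_2p_1
\end{align*}
of the $S^1$--action generated by its quadratic part~$I_1$.

\begin{theorem}[Han{\ss}mann and Hoveijn]\label{the:informal}
Suppose that
\begin{equation}\label{eq:nondeg}
 (a_1-a_2)(a_2-a_3)(a_3-a_1)\,b_1b_2b_3\neq 0 .
\end{equation}
Then the family of reduced Hamiltonians
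\begin{align*}
 H(I;\mu) = {}& I_1+a_1I_2^2+a_2I_3^2+a_3I_4^2+b_1I_2^3+b_2I_3^3+b_3I_4^3\\
 &+\mu_1I_2+\mu_2I_3+\mu_3I_4+\mu_4I_2^3+\mu_5I_3^3
\end{align*}
is a universal unfolding of $H(I;0)$, with moduli $\mu_4$ and~$\mu_5$.
\end{theorem}

\begin{remark}\strut
\begin{enumerate}[topsep=0ex,itemsep=0pt]
\item As in \cite[sections 4.1, 5.1 and~5.2]{hh}, the integral $I_1$ is regarded as a parameter and $I_2,I_3,I_4$ as free co-ordinates. This convention is part of the statement. We show in section~\ref{sec:discussion} that it cannot be dropped.
\item Apart from calculus and linear algebra, the proof uses two classical facts, both stated below: the infinitesimal criterion for versality, on which~\cite{hh} also rests, and Whitney's theorem on even functions.
\end{enumerate}
\end{remark}

\section{Reduction of the $S^1$--symmetry}\label{sec:reduced}

Write $x=(x_1,x_2,x_3)=(I_2,I_3,I_4)$. The invariants satisfy $I_1^2=x_1^2+x_2^2+x_3^2$, so fixing $I_1>0$ and dividing by the $S^1$--action leaves a sphere in~$\R^3$, see~\cite{cr}. The reduced orbits lie in the intersections of these spheres with the level sets of the Hamiltonian. Since $I_1$ is a parameter, the summand $I_1$ in $H(I;\mu)$ only translates the energy, and we omit it. The mapping to be unfolded is therefore the germ $\cF=(H,K):(\R^3,0)\to(\R^2,0)$ with
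\begin{equation*}
 H(x)=\sum_{i=1}^3\,(a_ix_i^2+b_ix_i^3),\qquad K(x)=\sum_{i=1}^3x_i^2 ,
\end{equation*}
and the family in theorem~\ref{the:informal} becomes
\begin{equation}\label{eq:family}
 \cF_\mu=(H+\mu_1x_1+\mu_2x_2+\mu_3x_3+\mu_4x_1^3+\mu_5x_2^3,\;K).
\end{equation}

\section{The universal unfolding}\label{sec:unfolding}

From now on functions, mappings and vector fields are $C^\infty$ germs at the origin. The ring of functions on $\R^3$ is denoted by~$\cE$.

\subsection{Equivalence and the tangent space}\label{sec:equivalence}

Two mappings $\cF,\cG:(\R^3,0)\to(\R^2,0)$ are \emph{left-right-equivalent} if $\psi\circ\cF=\cG\circ\phi$ for diffeomorphisms $\phi$ of $(\R^3,0)$ and $\psi$ of $(\R^2,0)$. An \emph{unfolding} of $\cF$ is a family $\cG_\nu(x)$, smooth in $(x,\nu)$, with $\cG_0=\cF$.

\begin{definition}\label{def:versal}
An unfolding $\cF_\mu$ is \emph{versal} if it induces every unfolding $\cG_\nu$ of~$\cF$, that is,
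\begin{equation*}
 \cG_\nu=\psi_\nu\circ\cF_{\mu(\nu)}\circ\phi_\nu
\end{equation*}
with $\phi_\nu$, $\psi_\nu$ and $\mu(\nu)$ smooth in all variables, $\phi_0=\id$, $\psi_0=\id$ and $\mu(0)=0$. It is \emph{universal} if moreover its number of parameters is minimal. This number is the \emph{co-dimension} of~$\cF$.
\end{definition}

The corresponding \emph{restricted} notions of~\cite{hh} arise when all unfoldings are required to have second component~$K$, so that the equivalences between them preserve this component. We treat both versions at once. The (extended) tangent space of $\cF$ is
\begin{equation*}
 T=\{\,X\circ\cF+d\cF(Y)\,\}\subset\cE^2 ,
\end{equation*}
where $X$ and $Y$ run through all vector fields on $\R^2$ and $\R^3$, respectively. The following criterion holds for every smooth map germ, see \cite{martinet} or \cite[Theorem~5.1]{mn}.

\begin{theorem}[Martinet]\label{the:martinet}
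An unfolding $\cF_\mu$ is versal if and only if $T$ and the derivatives $\partial\cF_\mu/\partial\mu_j$ at $\mu=0$ together span the real vector space~$\cE^2$.
\end{theorem}

\subsection{Statement of main theorem}\label{sec:statement}

\begin{theorem}\label{the:main}
Assume~\eqref{eq:nondeg}.
\begin{enumerate}[(i),topsep=0ex,itemsep=0pt]
\item The family~\eqref{eq:family} is a universal unfolding of~$\cF$, for restricted as well as for unrestricted left-right-equivalence.
\item The parameters $\mu_4$ and $\mu_5$ are moduli. More precisely, the mappings $\cF_{(0,0,0,\mu_4,\mu_5)}$ with $|\mu_4|<|b_1|$ and $|\mu_5|<|b_2|$ all have co-dimension five, with the same unfolding terms, and no left-right-equivalence class contains more than six of them.
\end{enumerate}
\end{theorem}

\section{Proof of main theorem}\label{sec:proof}

There are four steps.
\begin{enumerate}[1),topsep=0ex,itemsep=0pt]
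\item Account for the vector fields $Y$ by restricting to the three axes.
\item Remove all terms of degree four and higher with the vector fields~$X$.
\item Read off a complement of $T$ from the remaining terms.
\item Recover $\mu_4$ and $\mu_5$ from the images of the axes.
\end{enumerate}

We multiply vectors in $\R^3$ componentwise and write $1=(1,1,1)$, $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$. The standard basis is $e_1,e_2,e_3$. By Vandermonde's determinant, condition~\eqref{eq:nondeg} says that
\begin{equation}\label{eq:bases}
 \{1,\,a,\,a^2\}\quad\text{and}\quad\{b,\,ab,\,a^2b\}\quad\text{are bases of }\R^3 .
\end{equation}
Let $B$ be the ring of $\R^3$--valued functions of one variable~$t$. It contains
\begin{equation*}
 u=a+bt\qquad\text{and}\qquad v=a+\tfrac32\,bt .
\end{equation*}
The components $u_i$ and $v_i$ are the ratios $H/K$ and $dH/dK$ along the $i$th axis. Indeed,
\begin{equation}\label{eq:axes}
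 \cF(te_i)=t^2\,(u_i(t),1),\qquad \partial_i\cF(x)=2x_i\,(v_i(x_i),1).
\end{equation}

\subsection{Restriction to the axes}

Define the linear mapping $\rho:\cE^2\to B$ by
\begin{equation*}
 \rho(f,g)_i(t)=f(te_i)-v_i(t)\,g(te_i),\qquad i=1,2,3.
\end{equation*}

\begin{lemma}\label{lem:kernel}
The kernel of $\rho$ is the $\cE$--module $J=\{d\cF(Y)\}$ generated by $\partial_1\cF$, $\partial_2\cF$ and $\partial_3\cF$.
\end{lemma}

\begin{proof}
By~\eqref{eq:axes} we have $\rho(J)=0$. Conversely, let $\rho(f,g)=0$. Then $f(0)=a_ig(0)$ for every~$i$, so $f(0)=g(0)=0$. Write $g=\sum 2x_ig_i$. After subtracting $\sum g_i\,\partial_i\cF$ we may assume that $g=0$, and then $f$ vanishes on the three axes. Write $f=\sum x_if_i$. Each $f_i$ vanishes on the $i$th axis, so it lies in the ideal generated by the other two co-ordinates. Hence $f$ lies in the ideal generated by the products $x_ix_j$ with $i\neq j$. Finally $(x_ix_j,0)\in J$, because
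\begin{equation*}
 x_j\,\partial_i\cF-x_i\,\partial_j\cF=2\big(v_i(x_i)-v_j(x_j)\big)\,(x_ix_j,\,0)
\end{equation*}
and $v_i(0)-v_j(0)=a_i-a_j\neq0$.
\end{proof}

\subsection{Terms of degree four and higher}

\begin{lemma}\label{lem:high}
For every $w\in B$ there is a vector field $X$ on $\R^2$ with $\rho(X\circ\cF)=t^4w$.
\end{lemma}

\begin{proof}
In co-ordinates $(h,k)$ on $\R^2$ take $X=\sum_{j=0}^2h^jk^{2-j}\,(\alpha_j(k),-\beta_j(k))$, with scalar functions $\alpha_j$ and~$\beta_j$. By~\eqref{eq:axes} we have to solve
\begin{equation}\label{eq:system}
 \sum_{j=0}^2\big(\alpha_j(t^2)\,u^j+\beta_j(t^2)\,u^jv\big)=w .
\end{equation}
Every even smooth function of $t$ is a smooth function of~$t^2$, by Whitney~\cite{whitney}, so it is enough to find even coefficients. Each element of $B$ is uniquely of the form $w_0+tw_1$ with $w_0,w_1\in B$ even. This turns \eqref{eq:system} into a $6\times6$ linear system over the even functions. By Cramer's rule it is solvable if its matrix is invertible at $t=0$, that is, if the six elements $u^j$, $u^jv$ span $B/t^2B$. Modulo $t^2$ they are
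\begin{equation*}
 1,\qquad
 \begin{aligned} u&=a+bt,\\ v&=a+\tfrac32\,bt,\end{aligned}\qquad
 \begin{aligned} u^2&\equiv a^2+2\,abt,\\ uv&\equiv a^2+\tfrac52\,abt,\end{aligned}\qquad
 u^2v\equiv a^3+\tfrac72\,a^2bt .
\end{equation*}
The first five have the same span as $1$, $a$, $bt$, $a^2$, $abt$. By~\eqref{eq:bases} this span contains all constant vectors, in particular~$a^3$. So the sixth element supplies $a^2bt$, and by~\eqref{eq:bases} we obtain all of $B/t^2B$.
\end{proof}

\subsection{The remaining terms}

Let $N\subset\cE$ be the real span of $x_1$, $x_2$, $x_3$, $x_1^3$ and~$x_2^3$.

\begin{proposition}\label{pro:complement}
$\cE^2=T\oplus(N\times 0)$.
\end{proposition}

\begin{proof}
Let $\bar\rho$ be $\rho$ followed by reduction modulo~$t^4$. By the two lemmas the kernel of $\bar\rho$ lies in~$T$. The constant term of $\rho(f,g)$ is a combination of $1$ and~$a$, so $\bar\rho$ takes values in a subspace $V\subset B/t^4B$ of dimension $2+3+3+3=11$.

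Since $\cF$ vanishes to second order, $\bar\rho(X\circ\cF)$ depends only on the constant and linear terms of~$X$. Hence $\bar\rho(T)$ is spanned by $1$, $v$, $t^2$, $t^2u$, $t^2v$ and~$t^2uv$. Replace $t^2v$ by $2t^2(v-u)=t^3b$, add the images of the five monomials spanning~$N$, and sort by order in~$t$:
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 \text{order} & \text{from }T & \text{from }N\times0 & \text{leading coefficients}\\\hline
 0 & 1,\ v & & 1,\ a\\
 1 & & te_1,\ te_2,\ te_3 & e_1,\ e_2,\ e_3\\
 2 & t^2,\ t^2u,\ t^2uv & & 1,\ a,\ a^2\\
 3 & t^3b & t^3e_1,\ t^3e_2 & b,\ e_1,\ e_2
\end{array}
\end{equation*}
In each row the leading coefficients are independent, by~\eqref{eq:nondeg}. So these eleven elements are a basis of~$V$. As $\ker\bar\rho\subset T$, it follows that $\cE^2/T\cong V/\bar\rho(T)$ has the five monomials as a basis.
\end{proof}

\begin{proof}[Proof of theorem~\ref{the:main}(i)]
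By proposition~\ref{pro:complement} and theorem~\ref{the:martinet}, the family~\eqref{eq:family} is versal and no unfolding with fewer than five parameters is. Its second component is~$K$, so it is also versal in the restricted sense. Any other unfolding that is versal in the restricted sense induces~\eqref{eq:family}. It is therefore versal and has at least five parameters.
\end{proof}

\begin{remark}
In~\cite{hh} the result is expressed by means of the restricted tangent space~$T_1$. It consists of those $f$ for which $(f,0)=X\circ\cF+d\cF(Y)$ with $X(0)=0$ and $Y(0)=0$. If $f(0)=0$, the last two conditions hold automatically: compare first the constant terms, and then the linear terms of the second component. So proposition~\ref{pro:complement} shows that $N$ is a complement of $T_1$ in the functions vanishing at the origin. The proofs hold word for word for formal power series, and the last row of the table shows that any two of $x_1^3,x_2^3,x_3^3$ may be used. This is \cite[Proposition~5.12]{hh}.
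\end{remark}

\subsection{The moduli}

\begin{proof}[Proof of theorem~\ref{the:main}(ii)]
The mappings in question are obtained from $\cF$ by replacing $b$ with $c=(b_1+\mu_4,\,b_2+\mu_5,\,b_3)$. Denote them by~$\cF^c$. Each $c_i$ is non-zero and has the sign of~$b_i$, so part~(i) applies to~$\cF^c$. It remains to count the equivalent ones.

Suppose that $\psi\circ\cF^c=\cF^{c'}\circ\phi$. By~\eqref{eq:axes} the $2\times2$ minors of either Jacobian matrix are the products $x_ix_j$, $i\neq j$, times non-vanishing functions. So both critical sets consist of the three axes, and $\phi$ permutes these.

Assume first that this permutation is trivial. Then $\phi(te_i)=\tau_i(t)e_i$ with $\tau_i(t)=\lambda_it+O(t^2)$ and $\lambda_i\neq0$. With $L=d\psi(0)$ we get
\begin{equation*}
 t^2L(a_i,1)+c_it^3L(1,0)=\tau_i^2\,(a_i,1)+c_i'\tau_i^3\,(1,0)+O(t^4).
\end{equation*}
The terms in $t^2$ give $L(a_i,1)=\lambda_i^2(a_i,1)$. A linear mapping of the plane with three different eigendirections is scalar, so $L=\lambda_i^2\,\id$ for every~$i$. Comparing the coefficients of $(1,0)$ in the basis $(a_i,1)$, $(1,0)$ now gives $c_i=\lambda_ic_i'$. Thus the $\lambda_i$ are positive and have the same square, and $\lambda_3=1$ because $c_3=c_3'$. Hence $c=c'$.

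In general, if two equivalences, from $\cF^c$ to $\cF^{c'}$ and to $\cF^{c''}$, permute the axes in the same way, then composing one with the inverse of the other shows that $c'=c''$. There are only six permutations.
\end{proof}

\section{Discussion}\label{sec:discussion}

The critical values of $\cF$ form three cusps $t\mapsto(a_it^2+b_it^3,\,t^2)$. Condition~\eqref{eq:nondeg} says that these are ordinary cusps with three different tangents, and $\rho$ measures how a perturbation of $\cF$ displaces them transversally. The projection onto the pure powers $I_2^k,I_3^k,I_4^k$ in~\cite{hh} is the restriction to the axes, taken one degree at a time. The computation becomes shorter when two consecutive degrees are taken together, as the relation $K=t^2$ suggests. The six quadratic vector fields on the plane then match the six pure powers of degrees four and five, and multiplication by functions of $K$ takes care of all higher terms, including the flat ones. In particular, degree five is no longer exceptional.

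We close by showing that $I_1$ has to be treated as a parameter. Under that convention a small term $\nu I_1I_2$ is a change of~$\mu_1$. Regard $\tilde\cF=(I_1+H,K)$ instead as a germ on~$\R^4$, and suppose that $(f,0)=X\circ\tilde\cF+d\tilde\cF(Y)$ for an $S^1$--invariant function~$f$. Over the half-axes $x=\pm se_i$, $s>0$, we have $\tilde\cF=(h_\pm,s^2)$ with $h_\pm=s+a_is^2\pm b_is^3$, and $d(I_1+H)=\frac{h_\pm'}{2s}\,dK$. So the values of $f$ there are
\begin{equation*}
 f_\pm=X_1(h_\pm,s^2)-\frac{h_\pm'}{2s}\,X_2(h_\pm,s^2).
\end{equation*}
As $f$ is bounded, $X_2(0)=0$. With $\gamma=\partial_hX_2(0)$ it follows that
\begin{equation*}
 f_+-f_-=-4\gamma b_is^2+O(s^3),\qquad i=1,2,3.
\end{equation*}
But for $f\in I_1I_2+N$ the coefficient of $s^2$ in $f_+-f_-$ is $2$ if $i=1$ and $0$ if $i=2$, which is impossible since $b_2\neq0$. So the five terms do not unfold $\tilde\cF$ versally. The theorem, here as in the proof given in~\cite{hh}, concerns the reduced mapping of section~\ref{sec:reduced}.

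\end{document}
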